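\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{assp}[theorem]{Assumption}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{\bf Optimal Strong Convergence Rates for Systems of Square-Root Diffusions with Applications to Finance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the strong order of domain-preserving Euler and Milstein schemes for coupled stochastic differential equations whose coefficients have square-root singularities at the boundary. The boundary may be attained and may be curved or have corners. For every Feller index $\nu>0$, the fully truncated Euler scheme has every order below $\min\{\nu,1/2\}$, and its Milstein counterpart has every order below $\min\{\nu,1\}$. Conversely, once the solution reaches a face of index $\nu<1$, no method built from iterated Brownian integrals of a fixed order on a uniform grid has order above $\nu$. The upper bounds hold in $L^1$ for the Heston and multi-allele Wright--Fisher models and pathwise for the Wishart model. For the Heston model they confirm the rate that Mickel and Neuenkirch suggested for full truncation.

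\medskip
\noindent{\bf Key words:} Milstein scheme, full truncation, strong convergence, non-negativity, lower error bound, Heston model, Wishart process

\medskip
\noindent{\bf Mathematics Subject Classification:} 60H10, 60H35, 65C30
\end{abstract}

\section{Introduction}

This paper is about the simulation of a system of stochastic differential equations (SDEs)
\begin{equation}\label{sde}
dx(t)=f(x(t))\,dt+g(x(t))\,dw(t)
\end{equation}
whose solution is confined to a closed set $D\subset\RR^d$. Here $w$ is an $m$-dimensional Brownian motion for a filtration $(\F_t)$ with the usual properties, $g$ has columns $g_1,\dots,g_m$, and $x(0)$ is deterministic. We take a $D$-valued solution as given; a weak solution is enough. We are interested in coefficients that behave like square roots at the boundary. The basic example is the Heston model for a variance $v$ and a log-price $s$,
\begin{equation}\label{heston}
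\begin{split}
dv&=\kappa(\mu-v)\,dt+\sigma\sqrt v\,dw_1,\\
ds&=(r_0-v/2)\,dt+\sqrt v\,\bigl(\rho_0\,dw_1+(1-\rho_0^2)^{1/2}dw_2\bigr),
\end{split}
\end{equation}
with $\kappa,\mu,\sigma>0$. The variance reaches zero when the Feller index $\nu=2\kappa\mu/\sigma^2$ is below one, as is common in calibrated models.

Higham, Mao and Szpruch \cite{HMS}, motivated by multi-level Monte Carlo (MLMC), constructed a non-negative and strongly convergent Milstein scheme for scalar equations. They left two questions: the strong order in a nonlinear setting, and positivity preservation for systems. Order one is now known under a monotonicity condition \cite{Wang}, and for scalar equations with a sufficiently repelling boundary \cite{NS}. For systems, recent schemes treat hypercubes \cite{BC} and open polyhedra whose boundary is never reached \cite{HHX}.

Much less is known when the boundary is attained. For the scalar process $v$, Hefter and Herzwurm \cite{HH} proved all $L^1$-orders below $\min\{\nu,1/2\}$ for a truncated Milstein scheme. Hefter and Jentzen \cite{HJ} showed that, for $\nu<1$, Brownian increments on a uniform grid cannot give an order above $\nu$. The standard method for \eqref{heston} is the full truncation scheme of Lord, Koekkoek and van Dijk \cite{LKD}. Cozma and Reisinger \cite{CR} obtained order $1/2$ for its variance component when $\nu>3$. Mickel and Neuenkirch \cite{MN1} obtained all $L^1$-orders below $\min\{\nu,1\}/2$, and their experiments led them to suggest $\min\{\nu,1/2\}$. They also proved that this is the best possible order for methods using equidistant increments \cite{MN2}.

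These proofs use the fact that $v$ solves an equation of its own. We know of no strong rate for fully coupled systems with attainable boundary, such as the Wishart and Wright--Fisher equations. The mean-square monotonicity condition fails for them, and the scalar argument of Yamada and Watanabe \cite{YW} does not apply; see the discussions in \cite{GM,MPS}.

We extend full truncation to general domains. Let $\Pi:\RR^d\to D$ return a point to the domain, as the positive part does for a half-line. For a step $h$ put $t_k=kh$ and $Z_0=x(0)$, and define
\begin{equation}\label{scheme}
\begin{split}
X_k&=\Pi(Z_k),\\
Z_{k+1}&=Z_k+f(X_k)h+g(X_k)\Delta w_k+\iota\sum_{j,l=1}^mL^jg_l(X_k)I_{jl}(t_{k+1}).
\end{split}
\end{equation}
Here $\Delta w_k=w(t_{k+1})-w(t_k)$, $L^j$ is the derivative along $g_j$, and $I_{jl}(t)=\int_{t_k}^t(w_j(s)-w_j(t_k))\,dw_l(s)$ on the $k$th step. The choice $\iota=0$ is an Euler scheme and $\iota=1$ is a Milstein scheme. Their classical order is $\gamma=(1+\iota)/2$. Both are explicit, and $X_k\in D$ for every step size.

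Our main result, Theorem \ref{th:upper}, is that \eqref{scheme} has every strong order below $\min\{\nu,\gamma\}$, in any dimension and for every $\nu>0$. Theorem \ref{th:lower} shows that the exponent $\nu$ is a barrier for systems, and that neither L\'evy areas nor higher iterated integrals remove it.

Section 2 sets out the assumptions and checks them for three models. Section 3 proves the stability estimate on which the upper bound rests. Section 4 contains the upper and lower bounds, and Section 5 concludes.

\section{Square-Root Systems}

Fix $T>0$ and a closed set $K\subset D$ containing $x(0)$. Let $\tau_K=\inf\{t:x(t)\notin K\}$, and let $O=\{z:\operatorname{dist}(z,K)<\delta_0\}$ for some $\delta_0>0$. The choice $K=D$ gives global results and a compact $K$ gives local ones. We write $y^\pm=\max\{\pm y,0\}$. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $h$ or on the parameter $\e$ below.

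The boundary is described by functions $p_1,\dots,p_n\in C^3(\RR^d)$. They are non-negative on $D$, bounded above, and have bounded derivatives of orders one to three. When $K$ is compact, these bounds can be arranged by a cut-off outside $O$. Put $\sqrt p=(\sqrt{p_1},\dots,\sqrt{p_n})$ and
\[
\rho(x,y)=|x-y|+\sum_i\bigl|\sqrt{p_i(x)}-\sqrt{p_i(y)}\bigr|,\qquad x,y\in D.
\]

\begin{assp}\label{A}
\underline{Square-root structure.} On $D\cap O$ we have $f(x)=F(x,\sqrt{p(x)})$ and $g(x)=G(x,\sqrt{p(x)})$ with globally Lipschitz $F,G$. If $\iota=1$, then $F,G$ are also $C^2$ with bounded second derivatives.

\noindent\underline{Boundary coefficients.} There are bounded, $\rho$-Lipschitz functions $a_i,b_i$ on $D\cap O$ with
\[
g^\top\nabla p_i=2\sqrt{p_i}\,a_i,\qquad \nabla p_i\cdot f+\tfrac12\tr(gg^\top\nabla^2p_i)=b_i .
\]
\underline{Feller index.} There is $\nu>0$ such that, for every $r\in[0,\nu)$ and some $c=c(r)$,
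\[
b_i-2r|a_i|^2\ge c\quad\text{on }D\cap O\cap\{p_i\le c\}.
\]
\end{assp}

Thus $dp_i(x)=b_i\,dt+2\sqrt{p_i}\,a_i\cdot dw$. On a compact domain one may take for $\nu$ the least value of $b_i/(2|a_i|^2)$ over the faces $\{p_i=0\}$, provided $b_i>0$ there. The last condition then asks only that the drift of each $p_i$ be positive on its face.

For $\iota=1$ and $\phi=\Phi(x,\sqrt p)$, with $\Phi=\Phi(x,s)$, we set
\[
L^j\phi=\partial_x\Phi\,g_j+\sum_i\partial_{s_i}\Phi\,(a_i)_j .
\]
This is the usual Milstein coefficient, extended continuously to the boundary. Its values outside $O$ play no role.

\begin{assp}\label{B}
The map $\Pi:\RR^d\to D$ is measurable and has linear growth. For $z\in O$,
\[
|\Pi z-z|\le C\sum_jp_j(z)^-,\qquad p_i(\Pi z)\le p_i(z)^+ .
\]
\end{assp}

In particular, $|\Pi z-z|\le C|z-x|$ for $z\in O$ and $x\in D$.

\subsection{Example: Heston Model}
Take $K=D=[0,\infty)\times\RR$, $\Pi(v,s)=(v^+,s)$ and $p=\chi(v)$. Here $\chi$ is smooth and nondecreasing, equals $v$ for $v\le1$, and is constant for $v\ge2$. The function $\sqrt v$ equals $\sqrt p$ for $v\le1$ and has bounded derivatives for $v\ge1/2$, so a partition of unity gives $G$. The coefficients $a,b$ are smooth functions of $v$ that vanish for $v\ge2$. At $v=0$ we have $b=\kappa\mu$ and $|a|=\sigma/2$. Both assumptions therefore hold with $\nu=2\kappa\mu/\sigma^2$, and \eqref{scheme} with $\iota=0$ is the scheme of \cite{LKD}. The same argument covers any finite number of arbitrarily correlated Heston assets.

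\subsection{Example: Wright--Fisher Model}
Let $K=D$ be the simplex $\{x_i\ge0,\ 0\le i\le d\}$, where $x_0=1-x_1-\dots-x_d$. Consider, as in \cite{GM},
\[
dx_i=f_i(x)\,dt+\sum_{j\ne i}\sqrt{x_ix_j}\,dw_{ij},\qquad w_{ji}=-w_{ij},
\]
where the $w_{ij}$, $i<j$, are independent. Suppose that $f$ is smooth, $\sum_{i=0}^df_i=0$, and $f_i>0$ where $x_i=0$. Take $p_i=x_i$ and $(\Pi z)_i=z_i^+/\sum_jz_j^+$. Then $b_i=f_i$, $|a_i|^2=(1-x_i)/4$ and $\sum_jz_j^+=1+\sum_jz_j^-$. Both assumptions hold with $\nu=2\min_i\min_{x_i=0}f_i$.

\subsection{Example: Wishart Model}
Let $D$ be the cone of positive semidefinite $q\times q$ matrices, $q\ge2$, and let $w$ be a matrix Brownian motion. For invertible $Q$, $\Sigma=Q^\top Q$ and $\beta>q-1$, the equation
\begin{equation}\label{wishart}
dx=(\beta\Sigma+Hx+xH^\top)\,dt+\sqrt x\,dw\,Q+Q^\top dw^\top\sqrt x
\end{equation}
has a weak solution in $D$ \cite{CFMT}. Let $K$ be a compact subset of $D^*=\{x\in D:\operatorname{rank}x\ge q-1\}$. Take $p=\det$, and let $\Pi$ replace negative eigenvalues by zero.

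For small $\delta_0$ the second smallest eigenvalue is bounded away from zero on $O$, which gives Assumption \ref{B}. Near a matrix of rank $q-1$ the smallest eigenvalue is simple and is a smooth positive multiple of $\det x$. Hence, locally on $D^*$, $\sqrt x=G_0(x)+G_1(x)\sqrt{\det x}$ with smooth $G_0,G_1$, and a partition of unity gives $G$. It\^o's formula and the identity $\sqrt x\adj x=\sqrt{\det x}\,\adj\sqrt x$ yield
\begin{gather*}
a=(\adj\sqrt x)Q^\top,\qquad |a|^2=\tr(\Sigma\adj x)>0,\\
b=(\beta-q+1)|a|^2+2\tr H\,\det x .
\end{gather*}
So Assumption \ref{A} holds with $\nu=(\beta-q+1)/2$. The next lemma shows that these sets $K$ suffice. It uses McKean's argument, as in \cite{MPS}.

\begin{lemma}\label{rank}
A solution of \eqref{wishart} that starts in $D^*$ remains there.
\end{lemma}
\begin{proof}
Passing to $Q^{-\top}xQ^{-1}$, we may assume $\Sigma=I$. Let $e_k$ be the $k$th elementary symmetric polynomial of the eigenvalues $\lambda_i$, with $e_0=1$ and $e_{-1}=0$. It is the sum of the principal minors of order $k$, so its drift is
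\[
(q-k+1)(\beta-k+1)e_{k-1}+O(e_k).
\]
Its quadratic variation has rate $4s_k$, where $s_k=\sum_i\lambda_i(\partial e_k/\partial\lambda_i)^2$. We have
\[
s_{q-2}\le3e_{q-2}e_{q-3},\qquad s_{q-1}=e_{q-1}e_{q-2}+3e_qe_{q-3}.
\]
The first relation follows from $\lambda_i\,\partial e_k/\partial\lambda_i\le e_k$, and the second by expansion.

Hence the drift of $\log e_{q-2}$ is at least $-C$. A continuous local martingale cannot tend to $-\infty$, so $e_{q-2}$ never vanishes. Since $e_qe_{q-2}\le e_{q-1}^2$, the drift of $\log e_{q-1}$ is at least $-C-6e_{q-3}/e_{q-2}$. This is locally bounded along each path, so $e_{q-1}$ never vanishes either.
\end{proof}

\section{Stability Analysis}

Assumption \ref{A} holds throughout this section, and $0<\e\le1$. For an It\^o process $Y$ we write $dY=\mu_Y\,dt+\sigma_Y\cdot dw$.

\subsection{Time Spent Near the Boundary}

\begin{lemma}\label{occ}
Let $0<r<1$ and let $\tau\le T$ be a stopping time. Suppose that, before $\tau$,
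\begin{equation}\label{inward}
\e/2\le Y\le C,\qquad \mu_Y-\frac{r|\sigma_Y|^2}{2Y}\ge c-CY .
\end{equation}
Then, for every $r'\in(0,r)$ and $\Lambda>0$,
\[
\E\int_0^\tau Y^{-r}dt\le C,\qquad \E\exp\Bigl(\Lambda\int_0^\tau Y^{-r'}dt\Bigr)\le C .
\]
Condition \eqref{inward} holds for $Y=p_i(x)+\e$ if $r<\nu$ and $\tau\le\tau_K$.
\end{lemma}
\begin{proof}
The bounded process $Y^{1-r}$ has drift at least $cY^{-r}-C$. Hence $\E[\int_{t\wedge\tau}^\tau Y^{-r}ds\mid\F_t]\le C_1$ for all $t$ and some constant $C_1$. Khasminskii's lemma states that $\E\exp\int_0^T\phi\,ds\le2$ whenever $\phi\ge0$ is adapted and $\E[\int_t^T\phi\,ds\mid\F_t]\le1/2$ for all $t$. We apply it together with $\Lambda y^{-r'}\le y^{-r}/(2C_1)+C$. The last assertion follows from
\begin{equation}\label{feller}
b_i-2r|a_i|^2\ge c-Cp_i\quad\text{on }D\cap O,
\end{equation}
which is a consequence of Assumption \ref{A}.
\end{proof}

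\subsection{Lyapunov Stability}

We compare $x$ with an It\^o process $z$, with $z(0)=x(0)$, that nearly solves \eqref{sde} and may leave $D$ slightly. Write
\[
dz=\bar f\,dt+\bar g\,dw,\qquad dp_i(z)=\bar b_i\,dt+\bar v_i\cdot dw .
\]
For $\gamma\in\{1/2,1\}$ define
\begin{gather*}
Y_i=p_i(x)+\e,\qquad \bar Y_i=p_i(z)+\e,\\
\omega=\e\sum_i\bigl(Y_i^{-1}+\bar Y_i^{-1}\bigr),\qquad e=\sqrt\e\,\omega^{\gamma-1/2}.
\end{gather*}
The quantity $e$ is the permitted defect. For $\gamma=1$ it has size $\e$ in the interior and size $\sqrt\e$ at the boundary.

\begin{theorem}\label{th:stab}
Let $\tau\le T\wedge\tau_K$ be a stopping time. Suppose there is a process $\xi$ such that, before $\tau$ and for all $i$, we have $\xi\in D\cap O$, $|z-\xi|\le\e$, $p_i(z)\ge-\e/2$ and
\begin{equation}\label{defect}
|\bar f-f(\xi)|+|\bar g-g(\xi)|+|\bar b_i-b_i(\xi)|+\bigl|\bar v_i-2\sqrt{p_i(\xi)}\,a_i(\xi)\bigr|\le e .
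\end{equation}
Let $0<2\theta<\min\{\nu,1/2\}$ and $0<u<1$. Then, for all sufficiently small $\e$,
\[
\E\sup_{t\le\tau}|x(t)-z(t)|^u\le C\Bigl(\e^\gamma+\e^{-2\theta}\,\E\int_0^\tau\omega^\gamma dt\Bigr)^u .
\]
\end{theorem}

Comparing powers of the boundary function is an idea of Swart \cite{Swart} and DeBlassie \cite{DeB}. They square the difference, which requires a sufficiently strong inward drift. We use a smoothed absolute value instead, with a smoothing width that depends on the current error and on the distance to the boundary.

\begin{proof}
All estimates are for times before $\tau$. Set
\begin{gather*}
M_i=Y_i+\bar Y_i,\qquad U_i=Y_i^{1-\theta}-\bar Y_i^{1-\theta},\\
S=\Bigl(|x-z|^2+\sum_iU_i^2+\e^{2\gamma}\Bigr)^{1/2},\qquad
\ell=|x-z|+\sum_i\bigl|Y_i^{1/2}-\bar Y_i^{1/2}\bigr|,\\
A=\sum_iM_i^{-2\theta},\qquad \Gamma=\sum_i\frac{U_i^2}{M_iS},\qquad
\Theta=AS+\frac{\ell^2}{S}+\e^{-2\theta}\omega^\gamma .
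\end{gather*}
We drop the index $i$ when working with one face.

\emph{Step 1: elementary bounds.} Both $Y$ and $\bar Y$ lie in $[\e/2,C]$. Thus $A\ge c$ and $\e/M\le\omega\le C$, and
\begin{equation}\label{el1}
e\le C\sqrt\e,\qquad \frac{e}{\min\{Y,\bar Y\}^{1/2}}\le\omega^\gamma,\qquad e^2\le\e^\gamma M^{1-\gamma}\omega^\gamma .
\end{equation}
In particular $e+e^2/S\le C\omega^\gamma$. For fixed $s\in(0,1]$, the quantity $|Y^s-\bar Y^s|$ is comparable to $M^{s-1}|Y-\bar Y|$. Consequently
\begin{equation}\label{el2}
\begin{split}
|Y^{1/2}-\bar Y^{1/2}|&\le CM^{\theta-1/2}|U|,\\
|Y^{1/2-\theta}-\bar Y^{1/2-\theta}|&\le CM^{-1/2}|U| .
\end{split}
\end{equation}
Since $|p(\xi)-\bar Y|\le C\e$, we have $|\sqrt{p(\xi)}-\bar Y^{1/2}|\le C\e\bar Y^{-1/2}\le C\sqrt{\e\omega}\le Ce$. The same holds for $x$ and $Y$. Therefore $\rho(x,\xi)\le\ell+Ce$ and
\begin{equation}\label{el3}
\sigma_Y=2Y^{1/2}a(x)+O(e),\qquad \sigma_{\bar Y}=2\bar Y^{1/2}a(\xi)+O(e).
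\end{equation}
It follows that $|\mu_M|\le C$ and $|\sigma_M|^2\le CM$. So, for $0\le s\le1$,
\begin{equation}\label{el4}
|\mu_{M^s}|+|\sigma_{M^s}|^2/M^s\le CM^{s-1}.
\end{equation}

\emph{Step 2: the processes $U$ and $S$.} The function $B=b-2\theta|a|^2$ is bounded and $\rho$-Lipschitz. By It\^o's formula, \eqref{el1} and \eqref{el3},
\[
\mu_U=(1-\theta)\bigl[Y^{-\theta}B(x)-\bar Y^{-\theta}B(\xi)\bigr]+O(\e^{-\theta}\omega^\gamma).
\]
Suppose that $Y\ge\bar Y$; the other case is symmetric. The bracket equals
\[
-B(\xi)(\bar Y^{-\theta}-Y^{-\theta})+Y^{-\theta}(B(x)-B(\xi)).
\]
The second term is at most $CM^{-\theta}(\ell+e)\le C\Theta$, because $M^{-\theta}\ell\le AS+\ell^2/S$. If $\bar Y$ is below a small fixed constant, then $B(\xi)\ge c$ by Assumption \ref{A}, while $\bar Y^{-\theta}-Y^{-\theta}\ge cU/M$. Otherwise both the first term and $U/M$ are $O(U)$. In all cases
\begin{equation}\label{muU}
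\operatorname{sgn}(U)\,\mu_U\le-c|U|/M+C\Theta .
\end{equation}
From \eqref{el2} and \eqref{el3} we also get
\begin{equation}\label{sigU}
|\sigma_U|^2\le C\bigl(U^2/M+M^{1-2\theta}\ell^2+\e^{-2\theta}e^2\bigr).
\end{equation}
The drift and diffusion of $x-z$ are $O(\ell+e)$. With $E=(x-z,U_1,\dots,U_n)$ we have $\mu_S\le E\cdot\mu_E/S+|\sigma_E|^2/(2S)$ and $|\sigma_S|\le|\sigma_E|$. Hence
\begin{equation}\label{muS}
\mu_S\le C(\Gamma+\Theta),\qquad |\sigma_S|^2/S\le C(\Gamma+\Theta).
\end{equation}
The term $\Gamma$ is too singular for Gronwall's inequality, so we must cancel it.

\emph{Step 3: the smoothed absolute value.} For $\lambda\in(0,1]$ put
\[
P=M^{1-2\theta},\qquad \eta=\lambda PS+\e^\gamma M^{1-\gamma},\qquad N=(U^2+\eta^2)^{1/2}.
\]
The constants in this step do not depend on $\lambda$. Use the product rule, \eqref{el4}, \eqref{muS} and the inequality $|\sigma_P||\sigma_S|\le S|\sigma_P|^2/P+P|\sigma_S|^2/S$. They give
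\[
\mu_\eta\le C(\lambda\Gamma+\Theta),\qquad |\sigma_\eta|^2/\eta\le C(\lambda\Gamma+\Theta).
\]
By It\^o's formula,
\begin{align*}
\mu_N&=\frac{U\mu_U+\eta\mu_\eta}{N}+\frac{|\eta\sigma_U-U\sigma_\eta|^2}{2N^3}\\
&\le\frac{U\mu_U}{N}+\frac{\eta^2|\sigma_U|^2}{N^3}+C(\lambda\Gamma+\Theta).
\end{align*}
Since $N\le CS$, \eqref{muU} bounds the first term by $-cU^2/(MS)+C\Theta$. By \eqref{sigU} and \eqref{el1}, the second term is at most
\[
C\Bigl(\frac\eta M+\frac{P\ell^2}{\eta}+\frac{\e^{-2\theta}e^2}{\eta}\Bigr)
\le C\Bigl(AS+\omega^\gamma+\frac{\ell^2}{\lambda S}+\e^{-2\theta}\omega^\gamma\Bigr)\le\frac{C\Theta}{\lambda}.
\]
Thus $V=\lambda S+\sum_iN_i$ satisfies $\mu_V\le-(c-C\lambda)\Gamma+C\Theta/\lambda$.

\emph{Step 4: conclusion.} Fix $\lambda$ so small that $\mu_V\le-c\Gamma+C\Theta$. For every $\delta>0$ we have $M^{2\theta-1}\le\delta/M+C_\delta$. Hence \eqref{el2} gives $\ell^2/S\le C\delta\Gamma+C_\delta S$. Taking $\delta$ small, we obtain a constant $C_2$ with
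\[
\mu_V\le C_2AV+C_2\e^{-2\theta}\omega^\gamma,\qquad V(0)\le C_2\e^\gamma .
\]
Let $\hat V(t)=V(t)\exp(-C_2\int_0^tA\,ds)$. For every stopping time $\tau'\le\tau$,
\[
\E\hat V(\tau')\le\Delta:=C_2\Bigl(\e^\gamma+\e^{-2\theta}\,\E\int_0^\tau\omega^\gamma dt\Bigr).
\]
So $\PP(\sup_{t\le\tau}\hat V\ge y)\le\Delta/y$, and $\E\sup_{t\le\tau}\hat V^{u'}\le\Delta^{u'}/(1-u')$ for $u<u'<1$. Since $A\le\sum_iY_i^{-2\theta}$, Lemma \ref{occ} bounds every exponential moment of $\int_0^\tau A\,dt$ uniformly in $\e$. H\"older's inequality and $|x-z|\le V/\lambda$ finish the proof.
\end{proof}

\begin{rmk}\label{strong}
Let $z=\xi$ be a second solution with the same noise, and stop at $T$ or when either solution leaves $K$. For $\gamma=1$ and $2\theta<r<\min\{\nu,1\}$, Lemma \ref{occ} gives $\E\int_0^\tau\omega\,dt\le C\e^r$. Letting $\e\to0$ shows that the two solutions agree. By Lemma \ref{rank} and \cite{YW}, the solutions in our three examples are therefore strong, as the convergence of \eqref{scheme} requires.
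\end{rmk}

\section{Convergence Result}

For any approximation $X=(X_k)$ define
\[
\Err_K(X)=\E\Bigl[1\wedge\max_{t_k\le T\wedge\tau_K}|x(t_k)-X_k|\Bigr].
\]

\begin{theorem}\label{th:upper}
Let Assumptions \ref{A} and \ref{B} hold, let $\gamma=(1+\iota)/2$, and let $0<\alpha<\min\{\nu,\gamma\}$. Then the scheme \eqref{scheme} satisfies $\Err_K(X)\le Ch^\alpha$ for $0<h\le1$. If $K=D$, then for every $q\ge1$
\begin{equation}\label{global}
\E\max_{t_k\le T}|x(t_k)-X_k|^q\le Ch^\alpha .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $h$ is small. For $t\in[t_k,t_{k+1}]$ put $W=w(t)-w(t_k)$ and
\[
z(t)=Z_k+(t-t_k)f+gW+\iota\sum_{j,l}L^jg_l\,I_{jl}(t)-\iota(t_{k+1}-t)\sum_jL^jf\,W_j,
\]
with all coefficients evaluated at $X_k$. The last term vanishes at both ends of the step. So $z$ is a continuous It\^o process with $z(t_k)=Z_k$ and
\begin{equation}\label{bars}
\begin{split}
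\bar f&=f+\iota\sum_jL^jf\,W_j,\\
\bar g_l&=g_l+\iota\sum_jL^jg_l\,W_j-\iota(t_{k+1}-t)L^lf .
\end{split}
\end{equation}
Set $\xi=\Pi z$ and $s_i=\sqrt{p_i(X_k)}$.

Let $R=h^{-\zeta}$, where $\zeta>0$ will be chosen last. We write $y\lesssim y'$, or $y=O_R(y')$, if $|y|\le CR^Jy'$ with an exponent $J$ independent of $\zeta$ and $h$. Let $\tau_1$ be the minimum of $T$, $\tau_K$ and the first time at which one of the following fails:
\begin{equation}\label{stops}
\begin{gathered}
|x|<R,\qquad |W|<R\sqrt h,\qquad \max_{j,l}|I_{jl}|<Rh,\\
|x-z|<\delta_1,\qquad \min_ip_i(z)>-\sqrt h .
\end{gathered}
\end{equation}
The constant $\delta_1$ is chosen so that $z,\xi\in O$ before $\tau_1$.

\emph{Step 1: $z$ stays close to $D$.} Before $\tau_1$ we have $z-Z_k=g(X_k)W+O_R(h)$. By Assumption \ref{B}, also $|z-X_k|\lesssim\sqrt h$. Hence
\begin{equation}\label{rough}
\begin{gathered}
\bar b_i=b_i(X_k)+O_R(\sqrt h),\qquad \bar v_i=2s_ia_i(X_k)+O_R(\sqrt h),\\
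p_i(z)=p_i(Z_k)+2s_ia_i(X_k)\cdot W+O_R(h).
\end{gathered}
\end{equation}
If $s_i>0$, then $p_i(Z_k)\ge s_i^2$ by Assumption \ref{B}. So $p_i(z)\le0$ forces $s_i\lesssim\sqrt h$. For small $\zeta$ we conclude that, whenever $p_i(z)\le0$,
\[
\bar b_i\ge c_0,\qquad |\bar v_i|^2\le H:=CR^{J_0}h,
\]
with $c_0>0$ and $J_0$ independent of $\zeta$.

Put $\lambda=2c_0/H$ and $\phi(y)=\exp(\lambda y^-)-1-\lambda y^-$. This function has a locally Lipschitz derivative, so It\^o's formula applies, and the drift of $\phi(p_i(z))$ is at most $c_0\lambda$. Define
\[
\tau=\tau_1\wedge\inf\{t:\min_ip_i(z)\le-RH\}.
\]
Then
\begin{equation}\label{escape}
\PP\bigl(\min_ip_i(z(\tau))\le-RH\bigr)\le\frac{nc_0\lambda T}{\phi(-RH)}\le Ch^{-1}\exp(-cR).
\end{equation}
For small $\zeta$ we have $RH<\sqrt h$, so the last condition in \eqref{stops} cannot fail by time $\tau$.

\emph{Step 2: the defect.} Before $\tau$, Assumption \ref{B} gives $|z-\xi|+|Z_k-X_k|\lesssim h$. Therefore
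\[
\xi=X_k+g(X_k)W+O_R(h),\qquad p_i(\xi)=(s_i+a_i(X_k)\cdot W)^2+O_R(h).
\]
The second formula is the completed square that yields positivity in \cite{HMS}. It implies
\begin{equation}\label{root}
\sqrt{p_i(\xi)}=s_i+a_i(X_k)\cdot W+O_R\Bigl(\frac{h}{s_i+\sqrt h}\Bigr).
\end{equation}
Indeed, if $s_i\ge\max\{2|a_i\cdot W|,\sqrt h\}$, divide the difference of the squares by the sum of the roots, which is at least $s_i/2$. Otherwise $s_i\lesssim\sqrt h$ and every term is $O_R(\sqrt h)$.

Now expand $F$ and $G$ about $(X_k,s_1,\dots,s_n)$ and compare with \eqref{bars}. We find
\begin{equation}\label{res}
|\bar f-f(\xi)|+|\bar g-g(\xi)|\lesssim
\begin{cases}\sqrt h,&\iota=0,\\ \sum_ih/(s_i+\sqrt h),&\iota=1.\end{cases}
\end{equation}
Since $|z-\xi|\lesssim h$ and the $s_i$ are bounded, the other two terms in \eqref{defect} obey the same bound.

Put $\e=R^{J_1}h$, with $J_1$ large and independent of $\zeta$. Then $|z-\xi|\le\e$, $p_i(z)\ge-\e/2$ and $\bar Y_i\le2s_i^2+2\e$. The last inequality gives
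\[
\sqrt{\e\omega}\ge\e\,\bar Y_i^{-1/2}\ge\tfrac12R^{J_1/2}\,\frac{h}{s_i+\sqrt h}.
\]
So for large $J_1$, \eqref{res} implies \eqref{defect} for both values of $\iota$.

\emph{Step 3: occupation of the boundary layer.} Let $0<r<\min\{\nu,\gamma\}$. We have $p_i(\xi)\le\bar Y_i$. The defects are $O_R(\sqrt h)$, which is $o(\sqrt\e)$ for large $J_1$. By \eqref{feller},
\[
\bar b_i-\frac{r|\bar v_i|^2}{2\bar Y_i}\ge b_i(\xi)-2r|a_i(\xi)|^2-o(1)\ge c-C\bar Y_i .
\]
Lemma \ref{occ} therefore applies to $\bar Y_i$ as well as to $Y_i$, and
\[
\E\int_0^\tau\omega^\gamma dt\le C\e^r\sum_i\E\int_0^\tau(Y_i^{-r}+\bar Y_i^{-r})\,dt\le C\e^r .
\]
Theorem \ref{th:stab} now gives
\begin{equation}\label{main}
\E\sup_{t\le\tau}|x-z|^u\le Ch^{u(r-2\theta)(1-J_1\zeta)}\le Ch^\alpha,
\end{equation}
once $r>\alpha$, $u$ is close to one, and $\theta,\zeta$ are small.

\emph{Step 4: removing the stopping time.} The coefficients grow linearly on $K$, so $\sup_{t\le T\wedge\tau_K}|x|$ has all moments. So do the maxima of $|W|/\sqrt h$ and $|I_{jl}|/h$ over one step. Hence the first three conditions in \eqref{stops} fail before $T\wedge\tau_K$ with probability $O(h)$. By \eqref{main}, $\PP(|x-z|(\tau)\ge\delta_1)\le Ch^\alpha$. Together with \eqref{escape}, this gives $\PP(\tau<T\wedge\tau_K)\le Ch^\alpha$. Since $|x-\xi|\le C|x-z|$ up to time $\tau$ and $1\wedge y\le y^u$, we obtain $\Err_K(X)\le Ch^\alpha$.

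If $K=D$, the coefficients in \eqref{scheme} grow linearly in $Z_k$. The Burkholder and Gronwall inequalities then bound all moments of the maximal error $\Xi$, uniformly in $h$. For $R=h^{-\zeta}$ with any $\zeta>0$,
\[
\E\,\Xi^q\le R^q\,\Err_D(X)+\E[\Xi^q\1_{\{\Xi>R\}}]\le Ch^{\alpha-q\zeta}+Ch .
\]
As $\alpha<\min\{\nu,\gamma\}$ and $\zeta$ are arbitrary, \eqref{global} follows.
\end{proof}

\begin{coro}
Let $\alpha<\min\{\nu,\gamma\}$, with $\nu$ as computed in Section 2.
\begin{enumerate}
\item For the Heston and Wright--Fisher models, from any initial state,
\[
\E\max_{t_k\le T}|x(t_k)-X_k|\le Ch^\alpha .
\]
\item For the Wishart model with $x(0)\in D^*$, the quantity $h^{-\alpha}\max_{t_k\le T}|x(t_k)-X_k|$ tends to zero in probability, and almost surely along $h=2^{-j}$.
\end{enumerate}
\end{coro}
\begin{proof}
The first claim is \eqref{global}. For the second, apply Theorem \ref{th:upper} with a slightly larger exponent on compact sets exhausting $D^*$. Then use Lemma \ref{rank}, Markov's inequality and the Borel--Cantelli lemma.
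\end{proof}

\begin{rmk}
For a Lipschitz function of $x(T)$, \eqref{global} bounds both the bias and the MLMC level variance by $Ch^\alpha$. If each step has unit cost, the complexity theorem in \cite{Giles} gives root-mean-square accuracy $\epsilon$ at cost $O(\epsilon^{-1-1/\alpha})$. For the Milstein scheme with $\nu\ge1$ this is within an arbitrarily small power of $\epsilon^{-2}$. That scheme needs L\'evy areas unless the noise is commutative.
\end{rmk}

\subsection{Optimality of the Rate}

Fix $N\ge1$. The \emph{data} of a time step are the iterated Stratonovich integrals of $w$ over that step, of orders at most $N$. By a \emph{grid method} we mean any sequence $(X_k)$ of measurable functions of the data of all steps. It need not be adapted. Both schemes \eqref{scheme} are grid methods with $N=2$.

We compare two noises that have the same data. This device was used for scalar equations in \cite{HJ,MGY}. We need two standard facts. First, the data take values in the free nilpotent group of step $N$ and multiply when paths are concatenated (Chen's identity). Second, their law has a strictly positive density with respect to Haar measure \cite[Chapter IV]{VSC}.

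\begin{lemma}\label{cross}
Let $W,\tilde W$ be Brownian motions on $[0,1]$ that have the same data $\mathcal S$ and are conditionally independent given $\mathcal S$. Let
\[
du=b\,ds+2\sqrt u\,a\cdot dW,\qquad d\tilde u=\tilde b\,ds+2\sqrt{\tilde u}\,\tilde a\cdot d\tilde W,
\]
with constant coefficients, $b,\tilde b,|a|,|\tilde a|\in[1/\Lambda,\Lambda]$, and initial values in $[0,\Lambda]$. Then
\[
\PP(\tilde u(1)\ge u(1)+2)\ge c(\Lambda,N,m)>0 .
\]
\end{lemma}
\begin{proof}
Since $\E u(1)\le2\Lambda$, we have $\PP(u(1)>8\Lambda)\le1/4$. So the event
\[
E_1=\{\PP(u(1)\le8\Lambda\mid\mathcal S)\ge1/2\}
\]
has probability at least $1/2$.

By the scalar comparison theorem, $\tilde u(1)\ge u^0$, where $u^0$ is the value at time one of the solution of the second equation restarted from zero at time $1/2$. This variable depends only on the increments $\tilde W^{(2)}$ of $\tilde W$ on $[1/2,1]$. It has a gamma law with parameters in a compact range. Hence $E_2=\{u^0\ge8\Lambda+2\}$ has probability at least $c$.

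By the two facts above, the conditional law of $\mathcal S$ given $\tilde W^{(2)}$ is equivalent to Haar measure. So the law of $(\mathcal S,\tilde W^{(2)})$ is equivalent to the product of its marginals. Neither measure depends on the coefficients. The product measure gives $E_1\cap E_2$ mass at least $c/2$, so absolute continuity gives $\PP(E_1\cap E_2)\ge c'$. By conditional independence, $\PP(\{u(1)\le8\Lambda\}\cap E_2)\ge c'/2$.
\end{proof}

\begin{theorem}\label{th:lower}
Let Assumption \ref{A} hold and let $x$ be a strong solution. Fix $i$ and $r\in(0,1)$, and suppose that $b_i$ is the restriction of a $C^2$ function. Suppose that, with positive probability, $x$ visits before $T\wedge\tau_K$ a point in the interior of $K$ relative to $D$ at which
\[
p_i=0,\qquad b_i<2r|a_i|^2 .
\]
Then there is $c>0$ such that, for all small $h$, every grid method satisfies $\Err_K(X)\ge ch^r$.
\end{theorem}

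\begin{proof}
We drop the index $i$ and write $\Err=\Err_K(X)$.

\emph{Step 1: localization and coupling.} By a countable covering argument there are $t_*<T$ and a point $x_*$ of the stated kind with the following property: before $\tau_K$, the graph $(t,x(t))$ visits every neighbourhood of $(t_*,x_*)$ with positive probability. Let $B_s=\{y\in D:|y-x_*|<s\delta\}$. Fix $\delta$ so that $B_2\subset K$ and, on $B_2$, $b\ge c$ and $b-2r|a|^2\le-c$.

Let $B_*\subset B_{1/2}$ be a relatively open neighbourhood of $x_*$, to be chosen later. By continuity of paths there is a deterministic $t'<(T+t_*)/2$ with $\PP(x(t')\in B_*,\,t'<\tau_K)>0$. Put
\[
j=\lfloor t'/h\rfloor,\qquad \Omega_0=\{x(t_j)\in B_*,\ t_j<\tau_K\}.
\]
Then $\liminf_{h\to0}\PP(\Omega_0)>0$.

Let $\tilde w=w$ up to time $t_j$. On each later step, independently, resample the Brownian path conditionally on its data. Let $\tilde x$ be the solution driven by $\tilde w$, and let $\E_k$ denote expectation given both noises up to $t_k$. The pairs $(x,X)$ and $(\tilde x,X)$ have the same law.

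On $\Omega_0$, let $\sigma$ be the first $k\ge j$ such that $t_{k+1}>T$, or one of $x(t_k),\tilde x(t_k)$ is outside $B_1$, or one of the solutions has left $B_2$ during $[t_j,t_k]$. A solution in $B_1$ leaves $B_2$ within one step with probability $O(h^3)$. Hence
\begin{equation}\label{close}
\E\Bigl[\1_{\Omega_0}\Bigl(1\wedge\max_{j\le k\le\sigma}|x(t_k)-\tilde x(t_k)|\Bigr)\Bigr]\le2\Err+Ch^2 .
\end{equation}
Also $\E_j[t_\sigma-t_j]\ge c$ on $\Omega_0$, since each solution stays in $B_1$ for a fixed short time with probability at least $3/4$. These constants, and those in Step 2, do not depend on $B_*$.

\emph{Step 2: one-step estimates.} Let $j\le k<\sigma$. Put $y_k=p(x(t_k))$, $\tilde y_k=p(\tilde x(t_k))$ and $m_k=\max\{y_k,\tilde y_k\}$. Suppose that $y_k\ge\tilde y_k$, exchanging the roles otherwise, and define the expected crossing
\[
l_k=\E_k(\tilde y_{k+1}-y_{k+1})^+ .
\]
Within the step we stop each solution when it leaves $B_2$. As $p$ is bounded on $D$, this changes the expectations below by $O(h^3)$.

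Since $b\in C^2$, we have $\E_ky_{k+1}=y_k+hb(x(t_k))+O(h^2)$, and likewise for $\tilde y$. The identity $|y|=y+2y^-$ gives
\begin{equation}\label{one1}
\E_k|y_{k+1}-\tilde y_{k+1}|-|y_k-\tilde y_k|\ge2l_k-Ch|x(t_k)-\tilde x(t_k)|-Ch^2 .
\end{equation}

Next let $\psi(y)=(y+h)^{1-r}$. On $B_2$ the drift of $\psi(p(x))$ is
\[
(1-r)(p+h)^{-r}\Bigl(b-\frac{2r|a|^2p}{p+h}\Bigr)\le-c(p+h)^{-r}+Ch(p+h)^{-1-r}.
\]
During the step, $\E_k|p(x(t))-y_k|^2\le Ch(y_k+h)$. So $p(x(t))+h$ is within a factor of two of $y_k+h$, except with probability $Ch/(y_k+h)$. The expected drift is therefore at most
\[
-c(y_k+h)^{-r}+Ch^{1-r}(y_k+h)^{-1}\le-c+Ch^{-r}\1_{\{y_k\le\Lambda h\}}
\]
for a large constant $\Lambda$. Since $\psi$ is increasing with Lipschitz constant at most $h^{-r}$,
\begin{equation}\label{one2}
\E_k\psi(m_{k+1})-\psi(m_k)\le-ch+Ch^{1-r}\1_{\{m_k\le\Lambda h\}}+h^{-r}l_k .
\end{equation}

Finally, we claim that
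\begin{equation}\label{one3}
l_k\ge ch\quad\text{if }m_k\le\Lambda h .
\end{equation}
The process $u_h(s)=p(x(t_k+hs))/h$ satisfies $du_h=b(x)\,ds+2\sqrt{u_h}\,a(x)\cdot dW$, where $W$ is the rescaled noise. Let $u$ solve this equation with the same initial value and with $a,b$ frozen at $x(t_k)$. The squared diffusion coefficient of $u_h-u$ is at most
\[
C|u_h-u|+Cu_h|a(x)-a(x(t_k))|^2 .
\]
The last term and $|b(x)-b(x(t_k))|$ tend to zero in conditional mean as $h\to0$, uniformly in the starting point.

Take the functions $\phi_M$ of \cite{YW}, which satisfy $|y|-1/M\le\phi_M(y)\le|y|$, $|\phi_M'|\le1$ and $0\le\phi_M''(y)\le\min\{2/(M|y|),C_M\}$. It\^o's formula gives
\[
\E_k|u_h(1)-u(1)|\le C/M+C_M\,o(1).
\]
As $M$ is arbitrary, this expectation tends to zero uniformly. The same holds for $\tilde x$. Lemma \ref{cross} now shows that $\tilde y_{k+1}\ge y_{k+1}+h$ with conditional probability at least $c$, which proves \eqref{one3}.

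\emph{Step 3: summation.} Sum \eqref{one1} over $j\le k<\sigma$ and use \eqref{close}. This gives
\[
\E\Bigl[\1_{\Omega_0}\sum_{k=j}^{\sigma-1}l_k\Bigr]\le C(\Err+h).
\]
By \eqref{one3}, the right side of \eqref{one2} is at most $-ch+Ch^{-r}l_k$. Sum again, and use $\psi\ge0$ and $\E_j[t_\sigma-t_j]\ge c$. We obtain
\[
c_1\PP(\Omega_0)\le\PP(\Omega_0)\sup_{B_*}(p+h)^{1-r}+Ch^{-r}(\Err+h),
\]
with $c_1>0$ independent of $B_*$. Since $p(x_*)=0$, we can choose $B_*$ so that the supremum is below $c_1/2$ for small $h$. Then $\Err+h\ge ch^r$, and the result follows because $r<1$.
\end{proof}

\begin{rmk}
For the Heston and Wishart models, $b$ is smooth and $b=2\nu|a|^2$ on the face $\{p=0\}$. By Remark \ref{strong}, Theorem \ref{th:lower} applies for every $r\in(\nu,1)$ whenever this face is reached before $T$ with positive probability, with $K$ large enough in the Wishart case. For the Heston model with $\nu<1$ this is always so. The same conclusion holds for a Wright--Fisher face on which the mutation rate $f_i$ is constant and equal to $\nu/2$.

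In these cases the Milstein scheme has the optimal exponent among all grid methods when $\nu<1$. When $\nu\le1/2$, the Euler scheme has it already.
\end{rmk}

\section{Conclusions}

For square-root systems the strong order is governed by the Feller index of the boundary. Full truncation keeps the approximation in the domain and attains the smaller of this index and the classical order. On a uniform grid, higher iterated integrals cannot overcome the loss at the boundary. This answers, for this class of equations and with an explicit scheme, the two questions of \cite{HMS} on rates and on systems.

Three points remain open here. The exponents are sharp only up to an arbitrarily small loss, so possible logarithmic factors are not identified. For the Wishart model the rate is local and pathwise, and an $L^1$ rate would need estimates near matrices of rank $q-2$. Finally, the lower bound does not cover adaptive grids, whose optimal order for systems we do not know.

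\end{document}
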